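\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
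\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The ideal criterion for intersection flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Datta, Epstein and Tucker showed that flat Ohm-Rush modules over a complete local ring are intersection flat, equivalently Mittag-Leffler. We give a necessary and sufficient condition for an arbitrary Noetherian ring to have this property. It holds for every Noetherian ring that is complete along an ideal of height at least two, and thus for $A[[x,y]]$ with $A$ any Noetherian ring. On the other hand, a ring essentially of finite type over a complete local ring has the property only if it is a finite product of complete local rings. The same is true of excellent rings of dimension at most two. In dimension three we construct an excellent regular local ring that has the property and is not complete along any ideal of height at least two.
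\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a module over a commutative ring $R$. To check that $M$ is flat, it is enough to tensor $M$ with inclusions of ideals. This paper asks when ideals likewise suffice for a stronger form of flatness. A flat module $M$ is \emph{intersection flat} \cite{HJ} if
\[
\bigcap_\alpha (U_\alpha\otimes_R M)=\Big(\bigcap_\alpha U_\alpha\Big)\otimes_R M
\]
inside $L\otimes_R M$, for every family of submodules $U_\alpha$ of every finitely generated module $L$. It is \emph{Ohm-Rush} \cite{OR} if this holds for $L=R$. We say that \emph{the ideal criterion holds over $R$} if every flat Ohm-Rush $R$-module is intersection flat.

Here is what is known about the relation between the two conditions.
\begin{enumerate}
\item Building on work of Raynaud and Gruson \cite{RG}, Datta, Epstein and Tucker proved that a flat module is intersection flat exactly when it is Mittag-Leffler \cite[Thm.\ 4.3.1]{DET}.
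\item The ideal criterion holds over complete local rings \cite[Thm.\ 4.3.12]{DET}. It fails over $k[x]_{(x)}$ \cite[Ex.\ 4.3.11]{DET}.
\item A flat module is Mittag-Leffler exactly when all of its base changes are Ohm-Rush. This is due to Picavet \cite[Prop.\ 6]{Pic}. Epstein recently confirmed Picavet's proof and showed that the base change to $R[x,y]$ is enough \cite[Props.\ 2.3 and 7.2]{Eps}.
\end{enumerate}
In (3) one tests on the ideals of a larger ring. We keep the ring fixed, and determine how far (2) extends.

Call an ideal $I$ of a Noetherian ring \emph{large} if each prime containing $I$ is maximal or has height at least two. We first show that if $M$ is flat and Ohm-Rush and $I$ is large, then $M/IM$ is always intersection flat over $R/I$ (Corollary \ref{cor:large}). The ideal $(x,y)$ of $R[x,y]$ gives back the Noetherian case of (3). More importantly, we obtain the following extension of (2).

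\begin{theorem*}[Theorem \ref{thm:adic}]
Let $R$ be a Noetherian ring that is complete along an ideal $I$, and let $M$ be a flat $R$-module. The following are equivalent:
\begin{enumerate}
\item $M$ is intersection flat.
\item $M$ is Mittag-Leffler.
\item $M/IM$ is intersection flat over $R/I$, and $M$ is Ohm-Rush.
\item $M/IM$ is intersection flat over $R/I$, and $M/\p M$ is $I$-adically separated for all primes $\p$.
\end{enumerate}
If $I$ is large, they are also equivalent to:
\begin{enumerate}
\item[(5)] $M$ is Ohm-Rush.
\end{enumerate}
\end{theorem*}

No hypothesis is made on $R/I$. For instance, the ideal criterion holds over $A[[x,y]]$ for every Noetherian ring $A$.

Our main result treats all Noetherian rings. It compares two invariants with values in $\Z_{\geq0}\cup\{\infty\}$. For a prime $\p$, let $\mu(\p)$ be the supremum of the minimal numbers of generators of the ideals of $R_\p$. It is finite exactly when $\hgt\p\leq 1$. For a Noetherian domain $D$, we define an invariant $\rho(D)$ using only finitely generated $D$-modules (Definition \ref{def:critical}). When $D$ is semilocal, $\rho(D)$ can be read off from ring extensions. Call a domain $C\supseteq D$ a \emph{dense extension} of $D$ if $C$ is not a field and $D\to C/cC$ is surjective for every nonzero $c\in C$. An example is $\Z\subseteq\Z_p$.

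\begin{theorem*}[Theorems \ref{thm:main} and \ref{thm:dense}]
The ideal criterion holds over a Noetherian ring $R$ if and only if
\[
\rho(R/\p)\leq\mu(\p)\quad\text{for every prime $\p$ of height at most one.}
\]
If $R/\p$ is semilocal, then $\rho(R/\p)$ is the supremum of the ranks of the dense extensions of $R/\p$.
\end{theorem*}

For several standard classes of rings, computing $\rho$ gives a converse to the first theorem.

\begin{theorem*}[Theorem \ref{thm:converse}]
Let $R$ be a Noetherian ring.
\begin{enumerate}
\item Suppose $R$ is complete along an ideal $J$, and $R/J$ is countable or essentially of finite type over a complete local ring. Then the ideal criterion holds over $R$ if and only if $R$ is complete along a large ideal.
\item Suppose $R$ is countable, or essentially of finite type over a complete local ring, or a Nagata ring of dimension at most two. Then the ideal criterion holds over $R$ if and only if $R$ is a finite product of complete local rings.
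\end{enumerate}
\end{theorem*}

Thus the criterion holds over $\Z[[x,y]]$ and fails over $\Z[[x]]$, so the height bound in the first theorem is optimal. One might hope that completeness along a large ideal is necessary for all excellent rings. This is true up to dimension two by (2), and false in dimension three.

\begin{theorem*}[Theorem \ref{thm:example}]
There is an excellent regular local ring of dimension three over which the ideal criterion holds, and which is not complete along any large ideal.
\end{theorem*}

The Nagata hypothesis in (2) cannot be dropped either (Example \ref{eg:Nagata}). Finally, \cite[Thm.\ 4.3.12]{DET} also shows that flat Ohm-Rush modules over a complete local ring are \emph{strictly} Mittag-Leffler. It follows from a theorem of Bazzoni and \v{S}\v{t}ov\'i\v{c}ek that, among Noetherian rings, this stronger conclusion characterizes finite products of complete local rings (Proposition \ref{prop:strict}).

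Several of our tools have earlier sources. The smallest submodule $U$ with $\xi\in U\otimes_RM$ is used in \cite[Part II, Prop.\ 2.1.8]{RG}. Realizing a module by means of ideals is the idea behind (3) above. The use of Chevalley's lemma for intersection flatness goes back at least to \cite[Prop.\ 5.7(e)]{HJ}. The three-dimensional example is built by transfinite adjunction of generic elements, in the manner of Heitmann \cite{Hei}.

\section{Preliminaries}

\subsection{Conventions}
Rings are commutative, and $R$ is always Noetherian. Complete local rings are Noetherian and include fields. ``Complete along $I$'' means $I$-adically complete and separated. A \emph{finite} module is a finitely generated one. The rank of a module $N$ over a domain $D$ is $\dim_{\Frac D}(N\otimes_D\Frac D)$. All infinite ranks are written $\infty$, and $\sup\emptyset=0$.

We use the following standard facts.
\begin{enumerate}
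\item[(C1)] If $R$ is complete along $I$, then $I$ lies in the Jacobson radical, and every finite $R$-module is complete along every ideal contained in $I$.
\item[(C2)] If $R/\p$ is complete along $I$ for all minimal primes $\p$, then so is $R$. (Use a prime filtration.) In particular, if each such $R/\p$ is a complete local ring, then $R$ is a finite product of complete local rings.
\item[(C3)] If $R$ is complete along $J$ and $R/J$ is complete along $I$, then $R$ is complete along $I+J$ \cite[Tag 0DYC]{Stacks}.
\item[(C4)] If $(A,\fm_A)$ is a complete local ring, $N$ is an $\fm_A$-adically separated $A$-module and $N/\fm_AN$ is finite, then $N$ is finite \cite[Thm.\ 8.4]{Mat}.
\item[(V)] Let $A$ be a Noetherian domain, $E$ a finitely generated field extension of $\Frac A$, and $t\in E$ not integral over $A$. Then some $\Z$-valued valuation of $E$ is nonnegative on $A$ and negative on $t$. (Apply \cite[Tag 00PH]{Stacks} to the localization of $A[1/t]$ at a prime containing $1/t$.)
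\end{enumerate}

\subsection{Subquotients of the ring}
A \emph{subquotient of $R$} is a module isomorphic to a quotient of an ideal of $R$.

\begin{lemma}\label{lem:mu}
Let $\p$ be a prime of $R$.
\begin{enumerate}
\item We have $\mu(\p)\geq1$, and $\mu(\p)<\infty$ if and only if $\hgt\p\leq1$.
\item A finite torsion-free $R/\p$-module $L$ is a subquotient of $R$ if and only if $\rank L\leq\mu(\p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is classical. The unit ideal gives $\mu(\p)\geq 1$. If $\hgt\p\geq2$, the powers of $\p R_\p$ need arbitrarily many generators. If $\hgt\p=0$, the length of $R_\p$ is a bound. If $\hgt\p=1$ and $x$ is a parameter, the number of generators of an ideal $\fa$ of $R_\p$ is at most
\[
\ell(\fa/x\fa)=e(x;\fa)+\ell(0:_\fa x)\leq e(x;R_\p)+\ell(0:_{R_\p}x).
\]

(2) For an ideal $\fa$ of $R$, the rank of $\fa/\p\fa$ is the minimal number of generators of $\fa_\p$. If $L$ is a quotient of $\fa$, it is a quotient of $\fa/\p\fa$, so $\rank L\leq\mu(\p)$. Conversely, if $n=\rank L\leq\mu(\p)$, then some $\fa/\p\fa$ contains a copy of $(R/\p)^n$, which contains a copy of $L$.
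\end{proof}

\section{Filters of submodules}

\subsection{Critical filters}
A \emph{filter} on a module $L$ is a nonempty set $\F$ of submodules that is closed under finite intersections and under passing to larger submodules. A downward directed family of submodules \emph{generates} the filter of all submodules containing one of its members. The filter $\F$ is \emph{principal} if it has a smallest member. It is \emph{principal modulo} a submodule $B$ if it has a smallest member containing $B$, that is, if the family $\{U+B:U\in\F\}$ has a smallest member. We then denote this member by $\sigma(B)$. Both properties can be tested on a generating family.

\begin{definition}\label{def:critical}
Let $D$ be a Noetherian domain and $L$ a finite torsion-free $D$-module. A filter $\F$ on $L$ is \emph{critical} if
\begin{enumerate}
\item $\F$ is not principal,
\item $\F$ is principal modulo every nonzero submodule of $L$, and
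\item every member of $\F$ has the same rank as $L$.
\end{enumerate}
We let $\rho(D)$ be the supremum of the ranks of the finite torsion-free $D$-modules that carry a critical filter.
\end{definition}

Conditions (1) and (2) force $\bigcap\F=0$, since otherwise $\sigma(\bigcap\F)$ would be a smallest member. If $D$ is a field, then $\rho(D)=0$.

Now let $M$ be a flat $R$-module, $L$ a finite $R$-module and $\xi\in L\otimes_RM$. By flatness,
\[
\F_\xi=\{U\subseteq L:\xi\in U\otimes_RM\}
\]
is a filter. Directly from the definitions, $M$ is intersection flat if and only if all the filters $\F_\xi$ are principal, and $M$ is Ohm-Rush if and only if those with $L=R$ are principal. Similarly, $M/IM$ is intersection flat over $R/I$ if and only if those with $IL=0$ are principal.

Replacing $L$ by a member of $\F_\xi$ does not affect whether $\F_\xi$ is principal. The filter of the image of $\xi$ in $(L/B)\otimes_RM$ is $\{U/B:B\subseteq U\in\F_\xi\}$, and it is principal if $\F_\xi$ is. These two remarks give the next lemma.

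\begin{lemma}\label{lem:subquotient}
If $M$ is flat and Ohm-Rush and $L$ is a subquotient of $R$, then $\F_\xi$ is principal for all $\xi\in L\otimes_RM$. \qed
\end{lemma}

Every failure of intersection flatness is witnessed by a critical filter.

\begin{proposition}\label{prop:critical}
Let $M$ be a flat $R$-module and $I$ an ideal such that $M/IM$ is not intersection flat over $R/I$. Then there are a prime $\p\supseteq I$, a finite torsion-free $R/\p$-module $L$ and $\xi\in L\otimes_RM$ such that $\F_\xi$ is critical.
\end{proposition}

\begin{proof}
Among the pairs $(L,\xi)$ with $IL=0$ and $\F_\xi$ not principal, choose one for which the ideal $\p=\Ann L$ is maximal. Replace $L$ by $L/B$, where $B$ is maximal among the submodules modulo which $\F_\xi$ is not principal. Now $\F_\xi$ satisfies (1) and (2) of Definition \ref{def:critical}, so $\bigcap\F_\xi=0$. By the choice of $\p$, every member of $\F_\xi$ has annihilator $\p$.

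Suppose $rx=0$ with $r\in R$ and $0\neq x\in L$. For each $U\in\F_\xi$ we have $\sigma(Rx)\subseteq U+Rx$, and hence $r\sigma(Rx)\subseteq U$. Therefore $r\sigma(Rx)=0$, and $r\in\p$. So every nonzero element of the nonzero module $L$ has annihilator $\p$. This means that $\p$ is prime and $L$ is torsion-free over $R/\p$. To obtain (3), replace $L$ by a member of $\F_\xi$ of least rank.
\end{proof}

\begin{corollary}\label{cor:large}
If $M$ is a flat Ohm-Rush $R$-module and $I$ is a large ideal, then $M/IM$ is intersection flat over $R/I$.
\end{corollary}

\begin{proof}
Otherwise take $\p$, $L$ and $\xi$ as in Proposition \ref{prop:critical}. There are no critical filters over a field, so $\p$ is not maximal, and $\hgt\p\geq2$. By Lemma \ref{lem:mu}, $L$ is a subquotient of $R$. This contradicts Lemma \ref{lem:subquotient}.
\end{proof}

\subsection{The flat module of a filter}
For the converse we must realize a given filter in a flat module, while keeping control of the filters of all other elements.

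\begin{proposition}\label{prop:realize}
Let $\F$ be a filter on a finite $R$-module $L$. There is a flat $R$-module $M$ with the following properties.
\begin{enumerate}
\item $\F=\F_\xi$ for some $\xi\in L\otimes_RM$.
\item For each $m\in M$ there are a finite free module $G$ and linear maps $\pi\colon G\to L$ and $\lambda\colon G\to R$ such that $\pi(G)\in\F$ and $\F_m$ is generated by the ideals $\lambda(\pi^{-1}(U))$ with $U\in\F$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a finite subset $s\subseteq\F$, put $U_s=\bigcap_{U\in s}U$, with $U_\emptyset=L$. By induction on $|s|$, we construct an inverse system of finite free modules $G_s$, with transition maps $p_{st}\colon G_s\to G_t$ for $t\subseteq s$ and compatible maps $\pi_s\colon G_s\to L$. Let
\[
H_s=\Big\{(u,(g_t))\in U_s\times\prod_{t\subsetneq s}G_t\ :\ \pi_t(g_t)=u\text{ and }p_{tt'}(g_t)=g_{t'}\text{ for all }t'\subseteq t\subsetneq s\Big\}.
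\]
This module is finite because $R$ is Noetherian. Choose a surjection $G_s\to H_s$ from a finite free module, and let $\pi_s$ and the $p_{st}$ be its components. We claim that
\begin{equation}\label{eq:images}
p_{st}(G_s)=\pi_t^{-1}(U_s)\quad\text{and}\quad\pi_s(G_s)=U_s.
\end{equation}
The inclusions $\subseteq$ are clear. Let $g\in G_t$ with $u=\pi_t(g)\in U_s$. Put $g_{t'}=p_{tt'}(g)$ for $t'\subseteq t$. Go through the remaining subsets $t'$ of $s$ in order of increasing cardinality, and choose $g_{t'}\in G_{t'}$ above $(u,(g_{t''})_{t''\subsetneq t'})\in H_{t'}$. Then $p_{st}(g_s)=g$. The same procedure, starting from $u\in U_s$ alone, proves the second equality.

Put $M=\colim_s\Hom_R(G_s,R)$. This is flat, and $N\otimes_RM=\colim_s\Hom_R(G_s,N)$ for every module $N$. Let $\eta\in N\otimes_RM$ be represented by $\lambda\colon G_t\to N$, and let $N'\subseteq N$. Then $\eta\in N'\otimes_RM$ if and only if $\eta$ vanishes in $\colim_s\Hom_R(G_s,N/N')$, that is, $\lambda(p_{st}(G_s))\subseteq N'$ for some $s\supseteq t$. By \eqref{eq:images}, this says that $\lambda(\pi_t^{-1}(U))\subseteq N'$ for some $U\in\F$. Taking $N=R$ gives (2). Taking $N=L$ and $\lambda=\pi_\emptyset$ gives (1).
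\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
The ideal criterion holds over a Noetherian ring $R$ if and only if $\rho(R/\p)\leq\mu(\p)$ for every prime $\p$ of height at most one.
\end{theorem}

\begin{proof}
The inequality is automatic when $\hgt\p\geq 2$. Suppose it holds for all $\p$, and let $M$ be flat and Ohm-Rush. If $M$ is not intersection flat, take $\p$, $L$ and $\xi$ as in Proposition \ref{prop:critical} with $I=0$. Then $\rank L\leq\rho(R/\p)\leq\mu(\p)$. So $L$ is a subquotient of $R$, contrary to Lemma \ref{lem:subquotient}.

Conversely, suppose that a finite torsion-free $R/\p$-module $L$ of rank greater than $\mu(\p)$ carries a critical filter $\F$. Let $M$ be the flat $R$-module given by Proposition \ref{prop:realize}. By part (1) of that proposition, $M$ is not intersection flat. We show that it is Ohm-Rush.

Given $m\in M$, take $G$, $\pi$ and $\lambda$ as in part (2), and put $B=\pi(\ker\lambda)$. Then $\pi(G)/B$ is a quotient of the ideal $\lambda(G)$. On the other hand, $\pi(G)\in\F$ has rank greater than $\mu(\p)$, so it is not a subquotient of $R$. Hence $B\neq0$. For $U\in\F$ we have $\pi^{-1}(U+B)=\pi^{-1}(U)+\ker\lambda$, and therefore
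\[
\lambda(\pi^{-1}(U))=\lambda(\pi^{-1}(U+B))\supseteq\lambda(\pi^{-1}(\sigma(B))).
\]
So the ideal on the right is the smallest member of $\F_m$.
\end{proof}

\section{Adically complete rings}

\subsection{Ohm-Rush and Mittag-Leffler modules}
The next lemma adapts the proof of Chevalley's lemma.

\begin{lemma}\label{lem:Chevalley}
Let $D$ be a Noetherian domain that is complete along $fD$ for some $f\neq0$, and let $\F$ be a critical filter on a $D$-module $L$. Then $f^nL\in\F$ for all $n$, and $\rank L=1$. In particular, $\rho(D)\leq1$.
\end{lemma}

\begin{proof}
Put $V_n=\sigma(f^nL)$, so that $V_n=V_{n+1}+f^nL$. Given $v_n\in V_n$, choose $v_{i+1}\in V_{i+1}$ for $i\geq n$ with $v_{i+1}\equiv v_i$ modulo $f^iL$. The limit $w\in L$ of this sequence lies in every $V_i$. So for each $U\in\F$ we have $w\in\bigcap_i(U+f^iL)=U$. Hence $w=0$, and $v_n\in f^nL$. This shows that $f^nL=V_n\in\F$.

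Now if $0\neq x\in L$, then $\sigma(Dx)\subseteq\bigcap_n(Dx+f^nL)=Dx$. Thus $Dx\in\F$, and $\rank L=1$.
\end{proof}

\begin{theorem}\label{thm:adic}
Let $R$ be a Noetherian ring that is complete along $I$, and let $M$ be a flat $R$-module. The following are equivalent:
\begin{enumerate}
\item $M$ is intersection flat.
\item $M$ is Mittag-Leffler.
\item $M/IM$ is intersection flat over $R/I$, and $M$ is Ohm-Rush.
\item $M/IM$ is intersection flat over $R/I$, and $M/\p M$ is $I$-adically separated for all primes $\p$.
\end{enumerate}
If $I$ is large, they are also equivalent to:
\begin{enumerate}
\item[(5)] $M$ is Ohm-Rush.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is \cite[Thm.\ 4.3.1]{DET}, and (1) $\Rightarrow$ (3) is clear. Since $\bigcap_n(\p+I^n)=\p$, (3) implies (4).

Assume (4), and suppose that (1) fails. Proposition \ref{prop:critical} gives a critical filter $\F_\xi$ on a finite torsion-free $R/\p$-module $L$. As $M/IM$ is intersection flat, there is some $f\in I\setminus\p$. By (C1) and Lemma \ref{lem:Chevalley}, $\xi\in\bigcap_nf^n(L\otimes_RM)$. But $L$ embeds in a finite free $R/\p$-module, so $L\otimes_RM$ embeds in a finite direct sum of copies of $M/\p M$. Hence $\xi=0$ and $\F_\xi$ is principal, a contradiction.

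If $I$ is large, then (3) and (5) are equivalent by Corollary \ref{cor:large}.
\end{proof}

\subsection{Strictly Mittag-Leffler modules}
A module $M$ is \emph{strictly Mittag-Leffler} if for each map $g\colon P\to M$ with $P$ finitely presented there is a map $h\colon P\to P'$, with $P'$ finitely presented, such that each of $g$ and $h$ factors through the other. A pure map from a finitely presented module to such a module splits \cite[Rem.\ 3.2.4(g)]{DET}. This condition cannot be added to Theorem \ref{thm:adic}.

\begin{proposition}\label{prop:strict}
For a Noetherian ring $R$, the following are equivalent:
\begin{enumerate}
\item $R$ is a finite product of complete local rings.
\item Every flat Ohm-Rush $R$-module is strictly Mittag-Leffler.
\item Every flat Mittag-Leffler $R$-module is strictly Mittag-Leffler.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) $\Rightarrow$ (2), apply \cite[Thm.\ 4.3.12]{DET} to each factor. Flat Mittag-Leffler modules are Ohm-Rush, so (2) implies (3).

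Assume (3). An extension $0\to R\to E\to F\to0$ with $F$ flat and Mittag-Leffler is pure, and $E$ is flat and Mittag-Leffler \cite[Tag 059N]{Stacks}. So the extension splits, and $\Ext^1_R(F,R)=0$. By \cite[Thm.\ 6]{BS}, if $\Ext^1_R(-,N)$ vanishes on all flat Mittag-Leffler modules, then it vanishes on colimits of sequences of such modules. Thus $\Ext^1_R(R[1/f],R)=0$ for all $f\in R$.

Equivalently, every system $x_n-fx_{n+1}=a_n$ $(n\geq0)$ is solvable in $R$. The same is then true in $R/\p$ for each prime $\p$. A solution has $x_0\equiv\sum_{n<i}a_nf^n$ modulo $f^i$ for all $i$. By Krull's intersection theorem, $R/\p$ is therefore complete along each of its nonunits. By (C1) and (C3) it is a complete local ring, and (C2) gives (1).
\end{proof}

\section{Dense extensions}

\subsection{A formula for $\rho$}
Recall that a dense extension of $D$ is a domain $C\supseteq D$, not a field, such that $C=D+cC$ for all nonzero $c\in C$.

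\begin{theorem}\label{thm:dense}
Let $D$ be a Noetherian domain. Then
\[
\rho(D)\geq\sup\{\rank_DC:C\text{ is a dense extension of }D\},
\]
with equality if $D$ is semilocal.
\end{theorem}

\begin{proof}
Let $C$ be a dense extension and $L\subseteq C$ a finite $D$-submodule containing $1$. For the inequality, it suffices to show that the submodules $U_c=L\cap cC$, for $0\neq c\in C$, generate a critical filter. Since $L/U_c\cong C/cC$, we have $U_{cc'}\subsetneq U_c$ for every nonzero nonunit $c'$. So the filter is not principal. If $0\neq x\in B\subseteq L$, then $xC=Dx+cxC$, so $U_x=Dx+U_{cx}\subseteq B+U_c$. Hence $U_x+B$ is the smallest member containing $B$. Finally, for a nonzero nonunit $c$, any $d\in D$ with $d\equiv c$ modulo $c^2C$ is a nonzero element of $cC$. Thus $U_c\supseteq dL$ has full rank.

Now let $D$ be semilocal. We may assume that it is not a field. Let $\fm\neq0$ be its Jacobson radical and $\widehat D$ its $\fm$-adic completion.

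\emph{Step 1: every critical filter on $D$ contains a minimal one.} Let $\J$ be a critical filter on the module $D$. The inverse system $\sigma(\fm^n)/\fm^n$ has surjective transition maps, and its limit is an ideal $\fa$ of $\widehat D$. Let $I$ be a nonzero ideal of $D$. Since $\bigcap_n(I+\fm^n)=I$ and $\sigma(I)$ exists, we have $I\in\J$ if and only if $I+\fm^n\in\J$ for all $n$. The latter means that $\sigma(\fm^n)\subseteq I+\fm^n$ for all $n$. Therefore
\begin{equation}\label{eq:formal}
\J=\{I\neq0:\fa\subseteq I\widehat D\}.
\end{equation}
Passing to a strictly smaller critical filter enlarges $\fa$, and does so strictly by \eqref{eq:formal}. As $\widehat D$ is Noetherian, the assertion follows.

\emph{Step 2: a module $L$ with a critical filter $\F$ embeds in $\varprojlim_{J\in\J}D/J$ for some minimal critical filter $\J$ on $D$.} Choose $0\neq x\in L$. Since $L$ embeds in each member of $\F$, we may replace $L$ by $\sigma(Dx)$. Then $L/U\cong D/(U:x)$ for all $U\in\F$. The ideals $(U:x)$ form a filter on $D$, since any ideal $I\supseteq(U:x)$ equals $(U+Ix:x)$. They are nonzero and have zero intersection, and $(\sigma(Ix):x)$ is the smallest of them that contains a given $I\neq0$. So this filter is critical. Let $\J$ be a minimal critical filter inside it.

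The isomorphisms above define a linear map $L\to\varprojlim_{J\in\J}D/J$. Suppose $v\neq0$ lies in its kernel. Then $v\in U$ whenever $U\in\F$ and $(U:x)\in\J$. So every member of $\J$ contains the nonzero ideal $(\sigma(Dv):x)$, which contradicts $\bigcap\J=0$.

\emph{Step 3: if $\J$ is a minimal critical filter on $D$, then $C=\varprojlim_{J\in\J}D/J$ is a dense extension.} We have $D\subseteq C$. The ring $C$ is complete and separated for the topology defined by the ideals $\overline J=\ker(C\to D/J)$. Some $\overline J$ is nonzero and proper, so $C$ is not a field. Fix $0\neq c\in C$.

The ideals $J_c=D\cap(\overline J+cC)$, for $J\in\J$, generate a filter contained in $\J$. It is principal modulo each $I\neq0$, because $J_c+I=(J+I)_c$. It omits every $J$ with $c\notin\overline J$. By the minimality of $\J$, it is therefore principal. If $J_0$ is its smallest member, then
\begin{equation}\label{eq:closure}
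\bigcap_{J\in\J}(\overline J+cC)=\overline{J_0}.
\end{equation}

Choose $0\neq g\in J_0$. The ideals $(J:g)$ also generate a filter contained in $\J$, and their intersection is zero. This filter is principal modulo each $I\neq0$, because $g\cdot((J:g)+I)=(J+gI)\cap gD$. So it is critical, and hence equals $\J$. Given $J\in\J$, we can thus find $J'\in\J$ with $(J':g)\subseteq J$. As $g\in\overline{J'}+cC$, for $b\in C$ we get
\[
cb\in\overline{J'}\ \Longrightarrow\ gb\in\overline{J'}\ \Longrightarrow\ b\in\overline J.
\]
So multiplication by $c$ is an isomorphism of topological groups from $C$ onto $cC$. It follows that $C$ is a domain, and that $cC$ is complete and hence closed. By \eqref{eq:closure}, $cC=\overline{J_0}$, and so $C/cC=D/J_0$.
\end{proof}

\begin{example}\label{eg:Nagata}
For each prime $p$ there is a discrete valuation ring $V$ whose completion $\widehat V$ has rank $p$ over $V$ \cite[Appendix, (E3.3)]{Nag}. The only critical filter on $V$ consists of all nonzero ideals, so Steps 2 and 3 give $\rho(V)=p$. For $n\geq1$, the minimal prime of the idealization $V\ltimes V^n$ has $\mu=n$. By Theorem \ref{thm:main}, the ideal criterion holds over this noncomplete one-dimensional local ring exactly when $n\geq p$.
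\end{example}

\subsection{Generic arcs}
To produce dense extensions of algebras over a complete local ring, we need a formal arc that lies on no algebraic hypersurface. We obtain it by making the coefficients of the arc grow very quickly.

\begin{lemma}\label{lem:arc}
Let $A$ be a complete local domain and $D\supseteq A$ a domain essentially of finite type over $A$. Let $0\neq J\subseteq P$ be ideals of $D$ such that $P$ is prime and $D/P$ is not integral over $A$. Let $D^*$ be the $J$-adic completion of $D$. Then there is a prime $Q\subseteq PD^*$ with $Q\cap D=0$ and $\hgt(PD^*/Q)=1$.
\end{lemma}

\begin{proof}
Fix $0\neq z\in J$. Write $D$ as a localization of a finitely generated $A$-subalgebra $D_0$, and write $D_0$ as an increasing union of finite $A$-modules $F_1\subseteq F_2\subseteq\cdots$.

\emph{Step 1: a regular model.} Let $E$ be the ring of an affine chart of the normalized blowup of $PD_P$ with $PE\neq E$, and let $\q$ be a minimal prime of $PE$. Since $D$ is excellent, $E$ is of finite type over $D_P$. The ring $E_\q$ is a discrete valuation ring. After inverting an element outside $\q$, we may assume that $\q=xE$, that $E/\q$ is regular, and that $z=ux^r$ with $u$ a unit and $r\geq1$. Let $S$ be the localization of $E$ at a maximal ideal containing $\q$. Then $S$ is a regular local ring that birationally dominates $D_P$, and its residue field $\kappa$ is finite over $\Frac(D/P)$. It has a regular system of parameters of the form $x,y_1,\dots,y_d$. Write $y=(y_1,\dots,y_d)$.

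Choose $t\in D$ whose image in $D/P$ is not integral over $A$. By (V), $\kappa$ has a nonarchimedean absolute value with $|t|>1$ and $|a|\leq1$ for all $a\in A$. Here and below we use the same letter for an element of $S$ and its residue.

\emph{Step 2: the arc.} We choose $\tau_n\in S^d$ for $n\geq1$ recursively. Put $S_0=S$ and $y^{(0)}=y$. Once $\tau_n$ is chosen, put
\[
y^{(n)}=y^{(n-1)}/x-\tau_n,\qquad S_n=S_{n-1}[y^{(n)}]_{(x,\,y^{(n)})}.
\]
The quadratic transform $(S_n,\fn_n)$ is regular with residue field $\kappa$. Its parameters $x,y^{(n)}$ identify its associated graded ring with $\kappa[X,Y]$, where $Y=(Y_1,\dots,Y_d)$.

If $r\nmid n$, put $\tau_n=0$. Suppose $n=kr$, and consider the finite $A$-module $\Lambda_k=\sum_{0\leq b\leq nk}x^{-b}F_k$. For $1\leq e\leq k$, taking the coefficient of $X^e$ in $\fn_{n-1}^e/\fn_{n-1}^{e+1}$ defines an $A$-linear map $\Lambda_k\cap\fn_{n-1}^e\to\kappa$. The images of these $k$ maps are finite $A$-modules, so they are bounded in absolute value by some $\beta_k\geq1$. Choose an integer $a_k>k$ with
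\begin{equation}\label{eq:growth}
|u|^{ke}\,|t|^{a_k}>k\beta_k\qquad(1\leq e\leq k),
\end{equation}
and put $\tau_n=u^k\,(t^{a_k},t^{a_k^2},\dots,t^{a_k^d})$.

Let $\eta=\sum_{k\geq1}z^k(t^{a_k},\dots,t^{a_k^d})\in(D^*)^d$. Let $S^*$ be the localization of $S\otimes_DD^*$ at the maximal ideal generated by $\fn_0$. It is essentially of finite type over $D^*$ and has the same completion as $S$. So it is regular with parameters $x,y$. In $S^*$ we have $\eta\equiv\sum_{i\leq n}\tau_ix^i$ modulo $x^{n+1}$ for all $n\geq0$. Hence $V=S^*/(y-\eta)$ is a discrete valuation ring with uniformizer $x$. Since $y=\sum_{i\leq n}\tau_ix^i+x^ny^{(n)}$, the map $S\to V$ extends to a local homomorphism $S_n\to V$ for every $n$.

\emph{Step 3: $D\to V$ is injective.} Suppose that $0\neq f\in D_0$ maps to zero. Put $f_0=f$, and recursively let $e_n$ be the order of $f_n$ in $S_n$ and $f_{n+1}=f_n/x^{e_n}\in S_{n+1}$. Each $f_n$ maps to zero in $V$, so $e_n\geq1$. Let $G_n\in\kappa[X,Y]$ be the initial form of $f_n$.

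The image of $f_n$ in $S_n/xS_n=\kappa[Y]_{(Y)}$ is the nonzero polynomial $G_{n-1}(1,Y+\tau_n)$. This polynomial has order at least $e_n$ and degree at most $e_{n-1}$. So the $e_n$ are nonincreasing, and $e_n=e\geq1$ for $n\gg0$. For such $n$, the polynomial is homogeneous of degree $e$. It equals its lowest part $G_n(0,Y)$, and also its highest part $G_{n-1}(0,Y)$. It is therefore a nonzero form $H$ that does not depend on $n$. Setting $Y=-\tau_n$ gives
\[
G_{n-1}(1,0)=H(-\tau_n)\qquad(n\gg0).
\]

Take $n=kr$ with $k\gg0$. Then $f\in F_k$ and $e_0\leq k$, so $f_{n-1}\in\Lambda_k\cap\fn_{n-1}^e$. Thus $|H(-\tau_n)|\leq\beta_k$. On the other hand, since $a_k>e$, the substitution $Y_i\mapsto t^{a_k^i}$ turns the monomials of $H$ into powers of $t$ whose exponents are distinct positive multiples of $a_k$. For $k\gg0$, the term with the largest exponent has strictly larger absolute value than the others. If $\varepsilon$ is the least absolute value of a nonzero coefficient of $H$, then \eqref{eq:growth} gives
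\[
|H(-\tau_n)|\geq\varepsilon\,|u|^{ke}|t|^{a_k}>\varepsilon k\beta_k.
\]
This is a contradiction once $k\geq1/\varepsilon$.

\emph{Step 4: the height.} Let $Q=\ker(D^*\to V)$ and $C=D^*/Q$. By Step 3, $Q\cap D=0$. The ring $V$ is essentially of finite type over $C$, and it has the same fraction field because $S\subseteq\Frac D$. Its maximal ideal contracts to $PD^*$, with a finite extension of residue fields. Moreover, $C$ is universally catenary, since $D$, and hence $D^*$, is a quotient of a regular ring. The dimension formula \cite[Thm.\ 15.6]{Mat} gives $\hgt PC=\dim V=1$.
\end{proof}

\subsection{Rings over which completeness is necessary}

\begin{lemma}\label{lem:finite}
Let $A$ be a Nagata domain and $C\supseteq A$ a domain that is complete along a nonzero ideal $\fa$. Assume that some prime number $\ell$ is invertible in $C$. If $\Frac C$ is a finitely generated extension of $\Frac A$, then $C$ is a finite $A$-module.
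\end{lemma}

\begin{proof}
For $c\in\fa$, Hensel's lemma shows that $1+c$ has $\ell^n$-th roots in $C$ for all $n$. So every $\Z$-valued valuation of $\Frac C$ vanishes on $1+c$, and is nonnegative on $c$. By (V), $\fa$ lies in the integral closure of $A$ in $\Frac C$, which is a finite $A$-module. Multiplication by a nonzero element of $\fa$ embeds $C$ in $\fa$.
\end{proof}

\begin{proposition}\label{prop:infinite}
Let $D$ be a Noetherian domain that is not a complete local ring. Then $D$ has a dense extension of infinite rank, and so $\rho(D)=\infty$, in each of the following cases:
\begin{enumerate}
\item $D$ is countable.
\item $D$ is Nagata, and $D/\p$ is a complete local ring for every prime $\p\neq0$.
\item $D$ is essentially of finite type over a complete local ring $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $D$ is not a field. Let $\fm$ be any maximal ideal of $D$. If $Q$ is a prime of $\widehat{D_\fm}$ with $Q\cap D=0$ and $\dim\widehat{D_\fm}/Q=1$, then $\widehat{D_\fm}/Q$ is a dense extension, because each of its nonzero ideals contains a power of $\fm$.

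For (1) and (2), let $Q$ be maximal among the ideals of $\widehat{D_\fm}$ with $Q\cap D=0$. Then $C=\widehat{D_\fm}/Q$ is a complete local domain that is not a field, and each of its nonzero ideals contains a nonzero element of $D$.

(1) Each height one prime of $C$ is minimal over an element of $D$, so there are only countably many of them. Their union is the maximal ideal. In a complete local ring, an ideal contained in a countable union of primes lies in one of them \cite{SV}. Hence $\dim C=1$, and $C$ is a dense extension. It is uncountable, so it has infinite rank.

(2) For $0\neq f\in D$, the ring $D/fD$ is a finite product of complete local rings by (C2), so $D\to C/fC$ is surjective. Thus $C$ is a dense extension. If its rank were finite, Lemma \ref{lem:finite} would make it finite over $D$, and then $D$ would be a complete local ring.

(3) Replacing $A$ by its image, assume that $A\subseteq D$. Then $D$ is not finite over $A$. By Lemma \ref{lem:finite}, it suffices to find a dense extension of $D$ that is complete along a nonzero ideal.

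If $D/\fm$ is not integral over $A$ for some maximal ideal $\fm$, apply Lemma \ref{lem:arc} with $J=P=\fm$, and use the first paragraph. So assume that $D/\fm$ is integral, and hence finite, over $A$ for every maximal ideal $\fm$.

Suppose $A$ is a field. This case is well known; see \cite{MatFib}. Choose a system of parameters $t_1,\dots,t_d\in D$ for $D_\fm$. Then $D$ is algebraic over $A[t_1,\dots,t_d]$, and $\widehat{D_\fm}$ is a finite extension of $A[[t_1,\dots,t_d]]$. Map the latter ring onto $A[[s]]$ by sending the $t_i$ to algebraically independent elements of $sA[[s]]$, the first of which is $s$. Any prime $Q$ of $\widehat{D_\fm}$ lying over the kernel is as in the first paragraph.

Suppose finally that $A$ is not a field. The nonzero ideal $J=\fm_AD$ lies in the Jacobson radical of $D$. If $D/J$ were Artinian, $D$ would be finite over $A$ by (C4). So there is a prime $P\supseteq J$ with $\dim D/P=1$, and $D/P$ is not integral over $A$. Take $Q$ as in Lemma \ref{lem:arc} and put $C=D^*/Q$. This ring is complete along $JC\neq0$.

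We claim that $\dim C=2$. Write $A$ as a quotient of a complete regular local ring $A_0$, and $D$ as a quotient of a localization $B$ of $A_0[T_1,\dots,T_N]$. Then $C=B^*/\q$, where the regular ring $B^*$ is the $\fm_{A_0}$-adic completion of $B$. The maximal ideals of $C$ have residue fields finite over $A_0$, so their preimages in $B^*$ all have height $\dim A_0+N$. Thus they all have height $\dim A_0+N-\hgt\q$ in $C$. Those that contain $PC$ have height $\hgt PC+1=2$, which proves the claim.

Let $\p$ be a nonzero prime of $C$. If $JC\subseteq\p$, then $C/\p$ is a quotient of $D$. Otherwise $C/(\p+JC)$ is an Artinian quotient of $D$, so $C/\p$ is finite over $A$ by (C4). A prime filtration now shows that $C/cC$ is a finite $D$-module for every $c\neq0$. Since $C=D+JC$, Nakayama's lemma shows that $D\to C/cC$ is surjective.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $R$ be a Noetherian ring.
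\begin{enumerate}
\item Suppose $R$ is complete along an ideal $J$, and $R/J$ is countable or essentially of finite type over a complete local ring. Then the ideal criterion holds over $R$ if and only if $R$ is complete along a large ideal.
\item Suppose $R$ is countable, or essentially of finite type over a complete local ring, or a Nagata ring of dimension at most two. Then the ideal criterion holds over $R$ if and only if $R$ is a finite product of complete local rings.
\end{enumerate}
\end{theorem}

\begin{proof}
Both ``if'' statements follow from Theorem \ref{thm:adic}. Assume that the ideal criterion holds. By Theorem \ref{thm:main} and Lemma \ref{lem:mu}, $\rho(R/\p)<\infty$ whenever $\hgt\p\leq1$.

(1) Let $\p$ be a minimal prime of $J$. If $\hgt\p\geq2$, put $\p'=\p$. Otherwise $R/\p$ is a complete local ring by Proposition \ref{prop:infinite}, and we let $\p'$ be the maximal ideal containing $\p$. The intersection $I$ of the finitely many primes $\p'$ is large and contains $J$. By (C1) and (C2), $R/J$ is complete along $I$. So is $R$, by (C3).

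(2) In the first two cases, Proposition \ref{prop:infinite} shows that $R/\p$ is a complete local ring for each minimal prime $\p$, and (C2) applies. In the third case, suppose the conclusion fails, and let $\p$ be maximal among the primes for which $R/\p$ is not a complete local ring. Then $\p$ is not a maximal ideal, so $\hgt\p\leq1$. But $\rho(R/\p)=\infty$ by Proposition \ref{prop:infinite}(2), a contradiction.
\end{proof}

\subsection{An excellent example in dimension three}

\begin{proposition}\label{prop:example}
There is an excellent regular local ring $D$ of dimension two with $\rho(D)\leq1$ that is not complete along any nonzero ideal.
\end{proposition}

\begin{proof}
Let $T=\Q[[x,y]]$ and $\mathfrak c=2^{\aleph_0}$. The factorial ring $T$ has $\mathfrak c$ elements and $\mathfrak c$ primes of height one. For such a prime $\q$ and a subfield $E\subseteq\Frac T$, let $\kappa_\q(E)$ be the image of $E\cap T_\q$ in $\Frac(T/\q)$. A bar denotes the residue modulo $\q$. Call a pair $(u,\q)$ with $u\in T$ an \emph{obstruction} for $E$ if $\bar u\notin\kappa_\q(E)$. For $w\in T$, it remains an obstruction for $E(w)$ in each of two situations:
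\begin{enumerate}
\item[(i)] $\bar w$ is transcendental over $\kappa_\q(E)(\bar u)$. Here the $\q$-adic valuation on $E(w)$ is the Gauss extension, so $\kappa_\q(E(w))=\kappa_\q(E)(\bar w)$, and this field does not contain $\bar u$.
\item[(ii)] The $\q$-adic valuation is trivial on $E$, and $\q=wT$. Here $\kappa_\q(E(w))=\kappa_\q(E)$.
\end{enumerate}

\emph{The construction.} We consider pairs $(E,\Omega)$, where $E\supseteq\Q(x,y)$ is a subfield of $\Frac T$ and $\Omega$ is a set of obstructions for $E$. We require that $|E|,|\Omega|<\mathfrak c$, and that $E$ contains a generator of each prime occurring in $\Omega$.

Suppose that for each $(u,\q)\in\Omega$ we are given $a_\q\in T$ and $b_\q\in T\setminus\q$. Then there is a unit $v\in T$ such that $w=a_\q+b_\q v$ satisfies (i) for every $(u,\q)\in\Omega$. Indeed, choose a prime element $s\in T$ outside all the primes occurring in $\Omega$. Then $\Q[[s]]$ embeds in each $T/\q$. So each obstruction rules out at most $|E|$ of the $\mathfrak c$ elements $v\in1+s\Q[[s]]$.

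We can therefore perform each of the following operations while keeping all the obstructions in $\Omega$.
\begin{enumerate}
\item[(a)] Given a prime element $g\in T$ such that $E$ contains no generator of $gT$, adjoin $gv$ for a suitable unit $v$. Note that $g$ lies in no prime occurring in $\Omega$.
\item[(b)] Given $u\in T\setminus E$, choose a height one prime $\q=gT$ whose valuation is trivial on $E(u)$. This is possible because $|E(u)|<\mathfrak c$. Then $(u,\q)$ is an obstruction for $E$, and $\q$ does not yet occur in $\Omega$. Apply (a) to $g$, and add $(u,\q)$ to $\Omega$. It is still an obstruction by (ii).
\item[(c)] Given nonzero $g,h\in E\cap T$ with no common factor in $T$, and $f\in E\cap(g,h)T$, write $f=ga+hb$ in $T$. Adjoin $a+hv$ and $b-gv$ for a suitable unit $v$. Either of these two elements generates the resulting field over $E$, and each prime occurring in $\Omega$ misses $g$ or $h$, so (i) can be arranged.
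\end{enumerate}
Start from $(\Q(x,y),\emptyset)$ with an operation of type (b). Continue by a recursion of length $\mathfrak c$, taking unions at limit stages. Arrange that each possible input $g$, $u$ or $(f,g,h)$ from $T$ is considered cofinally often, and perform the corresponding operation whenever it applies. At stage $\alpha$, both $E$ and $\Omega$ have at most $|\alpha|+\aleph_0$ elements. Let $K$ be the union of all the fields, and put $D=K\cap T$. Then:
\begin{enumerate}
\item[(a$'$)] Every height one prime of $T$ is generated by an element of $D$.
\item[(b$'$)] $D\neq T$, and for each $u\in T\setminus D$ there is a height one prime $\q_u$ of $T$ with $u\notin D+\q_u$. The primes $\q_u$ are pairwise distinct.
\item[(c$'$)] $(g,h)T\cap D=(g,h)D$ whenever $g,h\in D\setminus\{0\}$ have no common factor in $T$.
\end{enumerate}

\emph{The ring $D$ is excellent and regular.} It is local, with maximal ideal $\fm=(x,y)T\cap D=(x,y)D$. Also, $gT\cap D=gD$ for all $g\in D$. By (a$'$), each nonzero element of $D$ is a unit times a product of elements of $D$ that are prime in $T$. By (c$'$), two nonassociate elements of this kind generate an ideal containing a power of $\fm$. So every prime of $D$ other than $\fm$ is principal, and $D$ is Noetherian by Cohen's theorem. It is regular of dimension two, with completion $T$. By (a$'$), its formal fibers are fields. They have characteristic zero, so they are geometrically regular. Hence $D$ is excellent.

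\emph{We have $\rho(D)\leq1$.} Let $\J$ be a critical filter on $D$, and let $\fa\subseteq T$ be as in \eqref{eq:formal}. Then $\fa\cap D\subseteq\bigcap\J=0$, so $\fa=0$ by (a$'$). Thus $\J$ consists of all nonzero ideals. By Step 2 of the proof of Theorem \ref{thm:dense}, it suffices to show that $D\to\varprojlim_{I\neq0}D/I$ is surjective.

An element $(d_I)$ of the limit determines $u=\lim_nd_{\fm^n}\in T$. For every $I\neq0$ we have $u-d_I\in\bigcap_n(I+\fm^n)T=IT$. By (a$'$), $u\in D+\q$ for every height one prime $\q$, so $u\in D$ by (b$'$). Then $u-d_I\in IT\cap D=I$, as required.

\emph{The ring $D$ is not complete along any nonzero ideal.} Otherwise it is complete along $fD$ for some $0\neq f\in\fm$. The set $T\setminus D$ is infinite, so by (b$'$) some $\q_u=gT$, with $g\in D$, does not contain $f$. The one-dimensional local domain $D/gD$ is then complete along a nonzero ideal. So it equals its completion $T/\q_u$, which contradicts $u\notin D+\q_u$.
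\end{proof}

\begin{theorem}\label{thm:example}
Let $D$ be as in Proposition \ref{prop:example}. Then $R=D[[z]]$ is an excellent regular local ring of dimension three over which the ideal criterion holds, and $R$ is not complete along any large ideal.
\end{theorem}

\begin{proof}
Ideal-adic completions of excellent rings are excellent \cite{KS}, so $R$ is excellent. Let $\p$ be a prime of height at most one. If $\p=zR$, then $\rho(R/\p)=\rho(D)\leq1$. Otherwise $R/\p$ is complete along the nonzero image of $z$, and $\rho(R/\p)\leq1$ by Lemma \ref{lem:Chevalley}. By Theorem \ref{thm:main}, the ideal criterion holds over $R$.

If $R$ is complete along $I$, then $D=R/zR$ is complete along the image of $I$. Hence $I\subseteq zR$, and $I$ is not large.
\end{proof}

\section{Future work}

Theorem \ref{thm:main} applies to every Noetherian ring, but we have expressed $\rho(D)$ in terms of dense extensions only for semilocal $D$. We do not know whether equality holds in Theorem \ref{thm:dense} for all Noetherian domains. The Noetherian hypothesis enters both Proposition \ref{prop:critical} and Proposition \ref{prop:realize}, and we leave open the description of the non-Noetherian rings over which the ideal criterion holds.

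\end{document}
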